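\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Simple Tabulation with Any Number of Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m$ balls arrive one at a time, and let each go to the least loaded of $d$ bins, selected among $n$ bins by $d$ simple tabulation hash functions. For $m=O(n)$ and constant $d$, Aamand, Knudsen and Thorup [ICALP'18] bounded the expected maximum load by $\frac{\log\log n}{\log d}+O(1)$, and by $\frac{\log\log n}{d\log\varphi_d}+O(1)$ under V\"ocking's Always-Go-Left rule. They asked what happens when $d$ grows, in expectation and with high probability, and what happens when $m\gg n$.

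We answer the two questions about growing $d$. Both bounds hold for every $2\le d\le n$, with an additive constant independent of $d$, and up to a constant factor they hold with high probability. Ties may be broken at random, or by any priorities chosen independently of the hash functions. We show that some such restriction is necessary.

For constant $d$, every $m$ and arbitrary tie-breaking, we show that the maximum load is $m/n+O(\log^2 n)$, in expectation and with high probability. With arbitrary tie-breaking and large constant $d$, the excess over $m/n$ can be $\Omega(\log n)$. Whether it is $O(\log\log n)$ with random tie-breaking remains open.
\end{abstract}

\section{Introduction}
Consider placing $m$ balls into $n$ bins by the \textbf{$d$-choice paradigm}: each ball in turn inspects $d$ bins and joins a least loaded one. For fully random choices and $m=O(n)$, Azar et al.~\cite{Azar} showed that the maximum load is at most\footnote{We write $\log$ for the binary logarithm. An event holds with high probability (whp) if it fails with probability $O(n^{-\gamma})$ for any prescribed constant $\gamma$. Hidden constants may depend on $\gamma$.} $\frac{\log\log n}{\log d}+O(1)$ whp. V\"ocking~\cite{Voc} split the bins into $d$ groups, offered each ball one bin per group, and resolved ties in favour of the first group. This \textbf{Always-Go-Left} rule gives $\frac{\log\log n}{d\log\varphi_d}+O(1)$, where $\varphi_d\in(1.6,2)$ is the positive root of $x^d=x^{d-1}+\dots+1$, and he proved this optimal. Berenbrink et al.~\cite{Ber} showed that for $m\gg n$ the same expressions bound the excess over the average load.

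We study these schemes when the choices come from simple tabulation, with no restriction on $d$ when $m=O(n)$, and with no restriction on $m$ when $d$ is fixed.

\subsection{Simple tabulation hashing}
The balls are distinct keys from $\Sigma^c$, where $\Sigma$ is a finite alphabet and $c\ge2$ is a constant. A simple tabulation function~\cite{Zob} has a table of independent random bit strings for each of the $c$ positions. It hashes a key by looking up its $c$ characters and taking the XOR of the results. The scheme is very fast~\cite{PT}, but it is not even 4-independent.

We use the model of~\cite{AKT,Dahl1}. There are $d$ groups, indexed by $[d]=\{1,\dots,d\}$, each with $g=n/d$ bins, where $g$ is a power of two. The choice of key $x$ in group $i$ is $h_i(x)$, and $h_1,\dots,h_d$ are independent simple tabulation functions. The set $X$ of $m$ keys and their order of arrival are fixed in advance. We write $M$ for the final maximum load.

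\subsection{Main results}
Dahlgaard et al.~\cite{Dahl1} treated $d=2$ and $m=O(n)$, proving that $\E M\le\log\log n+O(1)$ and that $M=O(\log\log n)$ whp. Aamand, Knudsen and Thorup~\cite{AKT} obtained the bounds of Azar et al.\ and of V\"ocking in expectation for every constant $d$. They remark, without details, that $(1+o(1))$ times these bounds can be had if $d$ grows very slowly, and they leave larger $d$ open.

Call a tie-breaking rule \textbf{oblivious} if each key comes with a linear order of the groups, chosen independently of the hash functions, and takes the first of its least loaded bins in that order. Uniformly random tie-breaking and Always-Go-Left are both oblivious.

\begin{theorem}\label{main}
Let $2\le d\le n$ and $m\le\mu n$, where $\mu\ge1$ is a constant. Under any oblivious rule,
\[
M\le\frac{\log\log n}{\log d}+O(1)
\]
both in expectation and with probability $1-O(n^{-1/(9c)})$. Under Always-Go-Left the same holds for the bound $\frac{\log\log n}{d\log\varphi_d}+O(1)$. The hidden constants depend only on $c$ and $\mu$.
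\end{theorem}

The probability bound is new even for constant $d$, where the failure probability stated in~\cite{AKT} is $O(1/\log\log n)$. An example in~\cite{Dahl1} shows that whp bounds must in general lose a constant factor. No more than that is lost.

\begin{theorem}\label{whp}
In the setting of Theorem~\ref{main}, whp $M=O\big(1+\frac{\log\log n}{\log d}\big)$, and under Always-Go-Left whp $M=O\big(1+\frac{\log\log n}{d}\big)$. If $d\to\infty$, then whp $M\le(1+o(1))\frac{\log\log n}{\log d}+O(1)$.
\end{theorem}

In particular, $(\log n)^{\varepsilon}$ choices give constant load whp, as asked in~\cite{AKT}. Under Always-Go-Left, $\log\log n$ choices are enough.

The heavily loaded case is posed as an open problem in both~\cite{Dahl1} and~\cite{AKT}. To our knowledge, the next theorem is the first bound for simple tabulation in which the excess over the average does not grow with $m$.

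\begin{theorem}\label{heavy}
Fix $d\ge2$. For every $m$, and however ties are broken, $M\le m/n+O(\log^2n)$ in expectation and whp.
\end{theorem}

For constant $d$ and $m=O(n)$, the first bound of Theorem~\ref{main} is proved in~\cite{AKT} for arbitrary tie-breaking. In that generality it extends neither to growing $d$ nor to $m\gg n$.

\begin{theorem}\label{lower}
There is an absolute constant $a>0$ with the following property. If $2\le d\le n^a$ and $m\le|\Sigma|$, then there are a sequence of $m$ keys and a tie-breaking rule, using only the hash values of the keys seen so far, such that with probability $1-o(1)$
\[
M\ge\left\lfloor \frac{a\min\{md/n,\ \log n\}}{\log d}\right\rfloor .
\]
\end{theorem}

For $m=n$ and $d\le\log n$ this gives $M=\Omega(d/\log d)$, so Theorems~\ref{main} and~\ref{whp} need a hypothesis on ties. For a large constant $d$ and $m=(n/d)\log n$ it gives $M\ge m/n+\Omega(\log n)$, so Theorem~\ref{heavy} cannot be improved below $\log n$. We do not obtain the bound of Berenbrink et al.\ for oblivious rules.

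\subsection{Technical contributions}
As in~\cite{Voc,Dahl1,AKT}, a bin of large load yields a witness tree. The arguments in~\cite{Dahl1,AKT} exclude such trees from the hash graph regardless of the order of arrival. This cannot work for large $d$, because every bin is then chosen by about $d$ keys and the trees do occur. Our proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item[(1)] Find a set $C$ that contains all balls above some constant height, is much smaller than a group, and is determined by only half of the hash functions.
\item[(2)] Count witness trees whose leaves lie in $C$ and are attached through the other half of the functions. This leaves at most $n^{1-\Omega(1)}$ keys at the critical height.
\item[(3)] Show that these keys add only $O(1)$ to the maximum load.
\end{enumerate}
Step (1) is the main new ingredient. It compares the process with copies of itself from which groups have been removed, and it needs only a second moment bound. A comparison with two of the $d$ groups appears in~\cite{AKT}. Steps (2) and (3) rely on characters that occur in few keys, in the spirit of the peeling arguments of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. They do not need the analysis of cuckoo hashing on which~\cite{Dahl1,AKT} depend.

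For Theorem~\ref{heavy} we show that $O(n\log n)$ consecutive keys form an expander whp. We then run a deterministic version of the hyperbolic cosine argument of Peres, Talwar and Wieder~\cite{PTW}.

\subsection{Alternatives}
For constant $d$ and $m=O(n)$, the fully random bounds hold whp with $O(\log n)$-independent hashing, which double tabulation~\cite{Tho} provides in constant time. They also hold with the families analysed by Woelfel~\cite{Woe} and by Chen~\cite{Chen}. These functions are all more expensive to evaluate than simple tabulation; see~\cite{AKT} for a comparison. For $m=n\operatorname{polylog}n$, Chen also gives a family with the one-choice excess $O(\sqrt{(m/n)\log n})$, which grows with $m$.

\subsection{Structure of the paper}
Section~\ref{prel} collects facts about simple tabulation. Section~\ref{leave} carries out step (1). Section~\ref{impl} describes the witnesses, Section~\ref{bound} carries out steps (2) and (3), and Section~\ref{finish} deduces Theorems~\ref{main} and~\ref{whp}. Sections~\ref{heavysec} and~\ref{lowersec} prove Theorems~\ref{heavy} and~\ref{lower}. Section~\ref{open} lists open problems.

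\section{Preliminaries}\label{prel}
We assume throughout that $n$ is sufficiently large. A \textbf{position character}, or just character, is a position together with an element of $\Sigma$. We identify a key with the set of its $c$ characters, and thus with a vector over $\mathbb F_2$. Each $h_i$ is then a uniformly random linear map, so linearly independent vectors receive independent uniform hash values~\cite{TZ}. Two distinct keys are linearly independent. If one key in a list has a character that the others lack, it takes part in no linear dependency among them.

We use two results of Dahlgaard et al.

\begin{lemma}[\cite{Dahl2}]\label{four}
For any set $S$ of keys, at most $3^c|S|^2$ quadruples in $S^4$ have $x_1\oplus x_2\oplus x_3\oplus x_4=0$.
\end{lemma}

\begin{theorem}[\cite{Dahl1}]\label{two}
If $d=2$ and $m=O(n)$, then $M=O(\log\log n)$ whp.
\end{theorem}

Two keys $x,y\in X$ are \textbf{adjacent} if $h_i(x)=h_i(y)$ for some $i$. Put $r=\lfloor(\log n)^{2/3}\rfloor$, and call two keys \textbf{near} each other if their distance in this graph is at most $r$.

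\begin{lemma}\label{sparse}
Let $d\le4\log n$ and $m\le\mu n$. For all constants $\eta,\gamma>0$ there is a constant $K$ such that, for any fixed $R\subseteq X$ with $|R|\le n^{1-\eta}$, with probability $1-O(n^{-\gamma})$ no key is near more than $K$ keys of $R$.
\end{lemma}
\begin{proof}
Let $q=\lceil(\gamma+2)/\eta\rceil$ and $K=q^c$, and suppose that $x$ is near more than $K$ keys of $R$. Call a key in a list \emph{new} if it has a character absent from all preceding keys. The characters of $j$ keys can form at most $j^c$ keys. Hence we can list keys $z_1,\dots,z_q\in R$ near $x$, all of them new. Adding short paths from them to $x$ extends the list to distinct keys $z_1,\dots,z_s$, with $s\le qr+1$, that form a connected graph. Take a spanning tree, and label each edge by a group in which its two ends collide.

For given $s$ there are at most $(sd)^s$ labelled trees. Suppose that $p$ keys of the list are new. Then the list spans a space of dimension at least $p$. That space is also spanned by $z_1$ and the differences along the tree edges, so $p-1$ of these differences are linearly independent. All the required collisions therefore occur with probability at most $g^{1-p}$.

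Each of the first $q$ keys can be chosen in $|R|$ ways, every other new key in $m$ ways, and a key that is not new in $s^c$ ways. The total probability is thus at most
\[
\sum_{s\le qr+1}(sd)^s\,g\left(\frac{|R|}{g}\right)^q\left(\frac mg+s^c\right)^{s-q}\le n^{1-\eta q+o(1)},
\]
where we used $r\log\log n=o(\log n)$.
\end{proof}

\section{Leaving out groups}\label{leave}
In Sections~\ref{leave}--\ref{finish} we assume $m\le\mu n$ and condition on the orders of the oblivious rule. The \textbf{height} of a ball is the load of its bin just after it is placed.

\begin{definition}
For nonempty $J\subseteq[d]$, the \textbf{$J$-process} inserts all keys of $X$ using only the groups in $J$, with the induced orders for ties. Let $H_k(J)$ be the set of keys whose height in this process exceeds $k$. Put $H_k(\emptyset)=X$.
\end{definition}

The set $H_k(J)$ depends only on the functions $h_i$ with $i\in J$.

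\begin{lemma}\label{mono}
For every $J\subseteq[d]$ we have $H_k([d])\subseteq H_k(J)$. If group $i$ receives $m_i$ balls in the $[d]$-process, then $|H_k([d]\setminus\{i\})|\le|H_k([d])|+m_i$.
\end{lemma}
\begin{proof}
Both claims are trivial if no group remains, so let $J\ne\emptyset$. We show by induction on time that each bin of the $J$-process is at least as loaded there as in the $[d]$-process. This could only fail when the $[d]$-process puts a ball in a bin $v$ whose load is the same in both processes. The ball's other choices are at least as loaded in the $J$-process, and ties are resolved by the same order. So the $J$-process chooses $v$ as well. The inclusion follows, because a height is one more than the least load among the available choices.

For $J=[d]\setminus\{i\}$, the final loads of the bins of the $J$-process exceed their loads in the $[d]$-process by $m_i$ in total. The number of balls of height greater than $k$ is $\sum_v\max\{0,\mathrm{load}(v)-k\}$, which gives the second claim.
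\end{proof}

\begin{lemma}\label{base}
For every $\varepsilon>0$ there is $k=k(\varepsilon,\mu)$ such that, for all $d\ge1$, with probability $1-O(n^{-1/2})$ we have $|H_k([d])|\le\varepsilon\max\{g,d\}$.
\end{lemma}
\begin{proof}
Put $b=\max\{g,d\}\ge\sqrt n$, $H=H_k([d])$, $S_i=H_k([d]\setminus\{i\})$ and $\sigma_i=\max\{|S_i|,b\}$. The set $S_i$ is independent of $h_i$, so condition on it.

Let $Z$ count the ordered pairs of distinct keys of $S_i$ that collide under $h_i$. Then $\E Z\le\sigma_i^2/g$. The collisions of $(x,y)$ and of $(x',y')$ are independent unless $x\oplus y=x'\oplus y'$, so $\operatorname{Var}Z\le3^c\sigma_i^2/g$ by Lemma~\ref{four}. By Chebyshev's inequality, $Z\le2\sigma_i^2/g$ except with probability $3^cg/\sigma_i^2\le3^c/\sqrt n$. When this bound holds, $\sigma_i\ge g$ gives
\begin{equation}\label{coll}
\sum_v|S_i\cap h_i^{-1}(v)|^2=Z+|S_i|\le3\sigma_i^2/g.
\end{equation}
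By Markov's inequality, with probability $1-O(n^{-1/2})$ at least half of the groups satisfy~\eqref{coll}.

Let $a_i$ be the number of bins in group $i$ with final load at least $k$. Since $\sum_i(m_i+ka_i)\le2m$, some group $i$ satisfies both~\eqref{coll} and $m_i+ka_i\le4\mu g$. Every key of $H$ hashes to one of these $a_i$ bins, and $H\subseteq S_i$ by Lemma~\ref{mono}. The Cauchy--Schwarz inequality now gives
\[
|H|^2\le a_i\cdot3\sigma_i^2/g\le12\mu\sigma_i^2/k.
\]
Lemma~\ref{mono} also gives $\sigma_i\le|H|+5\mu b$. So $|H|>\varepsilon b$ would imply $k\le12\mu(1+5\mu/\varepsilon)^2$, and any larger $k$ works.
\end{proof}

From now on $d\ge 2$. We fix
\[
I=\{1,\dots,\lfloor d/2\rfloor\},\qquad J=[d]\setminus I,\qquad\varepsilon=\frac1{36\mu^2},\qquad k_0=k(\varepsilon,2\mu),\qquad C=H_{k_0}(J).
\]
The set $C$ is independent of the functions $h_i$ with $i\in I$. By Lemma~\ref{mono} it contains every ball of height greater than $k_0$. Lemma~\ref{base}, applied to the $J$-process, shows that
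\begin{equation}\label{Csmall}
|C|\le\varepsilon\max\{g,d\}\quad\text{with probability }1-O(n^{-1/2}).
\end{equation}
This already settles the case of many choices.

\begin{lemma}\label{larged}
If $d\ge4\log n$, then $M\le k_0+1$ with probability $1-O(n^{-1/2})$.
\end{lemma}
\begin{proof}
Condition on a set $C$ satisfying the bound in~\eqref{Csmall}. A ball $x$ of height $k_0+2$ finds a ball of height $k_0+1$ in each of its $d$ bins. These are $d$ distinct keys of $C\setminus\{x\}$. If $d\ge g$ this is impossible, because $|C|<d$.

If $d<g$, then for each $i\in I$ the event $h_i(x)\in h_i(C\setminus\{x\})$ has probability at most $\varepsilon<1/2$. These events are independent, so all of them occur with probability at most $2^{-\lfloor d/2\rfloor}\le2n^{-2}$. A union bound over $x$ finishes the proof.
\end{proof}

\section{Implications of having a bin of large load}\label{impl}
In this section and the next, $d<4\log n$. In particular $g>d$. We treat both bounds of Theorem~\ref{main} together, using the following parameters.
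\begin{itemize}
\item In the \textbf{left case}, the rule is Always-Go-Left and $d\le\sqrt{\log n}$. We put $\Delta=d$ and $\rho=\varphi_d$, and let $p_i(\ell)$ be the largest integer below $\ell$ that is congruent to $i$ modulo $d$.
\item In the \textbf{general case}, which covers everything else, we put $\Delta=1$, $\rho=d$ and $p_i(\ell)=\ell-1$.
\end{itemize}
In both cases $p_i$ is nondecreasing, and
\begin{equation}\label{par}
\ell-\Delta\le p_i(\ell)<\ell,\qquad p_i(p_i(\ell))=p_i(\ell-\Delta)=p_i(\ell)-\Delta,\qquad\sum_{i=1}^d\rho^{p_i(\ell)}=\rho^\ell .
\end{equation}

\begin{definition}
Let $Y\subseteq X$. For $\ell\le0$, every key is \textbf{$\ell$-high over $Y$}. For $\ell\ge1$, a key $x$ is $\ell$-high over $Y$ if for each $i\in[d]$ there is a key $y\in Y$, earlier than $x$, that has $h_i(y)=h_i(x)$ and is $p_i(\ell)$-high over $Y$.
\end{definition}

By induction, the property is preserved when $Y$ grows or $\ell$ decreases. Applying the definition repeatedly in a single group, and using~\eqref{par}, gives the following.
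\begin{itemize}
\item[$(*)$] Let $x$ be $\ell$-high over $Y$, let $t\ge0$ satisfy $\ell-t\Delta\ge1$, and let $i\in[d]$. Then there are keys $y_0,\dots,y_t\in Y$ with $h_i(y_j)=h_i(x)$, each earlier than $x$ and than the one before it, such that $y_j$ is $(p_i(\ell)-j\Delta)$-high over $Y$.
\end{itemize}

\begin{lemma}\label{witness}
A ball of height $k_0+k$, where $k\ge1$, is $\Delta(k-2)$-high over $C$.
\end{lemma}
\begin{proof}
We show by induction on time that such a ball, if placed in group $i$, is $\ell$-high over $C$. Here $\ell=k-1$ in the general case and $\ell=d(k-2)+i$ in the left case. For $k=1$ we have $\ell\le0$, so let $k\ge2$.

Each bin of the ball already contains a ball of height $k_0+k-1$. In the left case, its bins in the groups $j<i$ even contain a ball of height $k_0+k$. All these balls lie in $C$. By induction they supply a $p_j(\ell)$-high key in every group $j$.
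\end{proof}

The next lemma says that deleting a few nearby keys costs only a few levels.

\begin{lemma}\label{stable}
Suppose that $x$ is $\ell$-high over $Y$, and that at most $t$ keys of $R$ are earlier than $x$ and within distance $\ell$ of $x$. Then $x$ is $(\ell-t\Delta)$-high over $Y\setminus R$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, and may assume $\ell-t\Delta\ge1$. Fix $i$ and take $y_0,\dots,y_t$ from $(*)$. Let $y_j$ be the first of them outside $R$. It is $\ell'$-high over $Y$ for $\ell'=p_i(\ell)-j\Delta<\ell$.

The keys $y_0,\dots,y_{j-1}$ lie in $R$ and are later than $y_j$. So at most $t-j$ keys of $R$ are earlier than $y_j$ and within distance $\ell'$ of it. By induction, $y_j$ is high over $Y\setminus R$ at level $\ell'-(t-j)\Delta=p_i(\ell-t\Delta)$, as required.
\end{proof}

\section{Bounding the probability of a high key}\label{bound}
Put $\eta=1/(2c)$. A character is \textbf{rare} if it occurs in at most $n^{1-\eta}$ keys of $X$. Each position has at most $\mu n^\eta$ characters that are not rare. Hence the set $X_0$ of keys with no rare character has size at most $\mu^c\sqrt n\le n^{1-\eta}$. Two keys are \textbf{related} if they share a rare character. Every key is related to at most $cn^{1-\eta}$ keys, and a key outside $X_0$ is related to itself.

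We apply Lemma~\ref{sparse} to $X_0$, and to the set of keys containing each rare character. We also apply it to the parts of a partition of $X$ into $O(n^{\eta/4})$ sets of size at most $n^{1-\eta/4}$. This gives a constant $K$ such that the following event has probability $1-O(1/n)$.
\begin{itemize}
\item[$\mathcal S$:] Near any key there are at most $K$ keys of $X_0$, at most $K$ keys containing any given rare character, and at most $n^{\eta/2}$ keys altogether.
\end{itemize}
Let
\[
\ell_1=\Delta+\left\lceil\frac{\log\log n}{\log\rho}\right\rceil,\qquad Z(Y)=\{y\in Y:\ y\text{ is $\ell_1$-high over }Y\}.
\]
Note that $\ell_1+O(\Delta)=O(\sqrt{\log n})=o(r)$.

\subsection{Few keys reach the critical level}
\begin{lemma}\label{bulk}
With probability $1-n^{-\eta/4+o(1)}$ we have $|Z(C)|\le n^{1-\eta/4}$.
\end{lemma}
\begin{proof}
We define rooted trees $T_\ell$, for $\ell\ge1$, with edges labelled by groups. If $\ell\le\Delta$, the root has one leaf child for each label $i\in I$. If $\ell>\Delta$, then for each $i\in[d]$ an edge labelled $i$ joins the root to the root of a copy of $T_{p_i(\ell)}$. The depth of $T_\ell$ is at most $\ell$.

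An \emph{embedding} assigns keys to the nodes of $T_{\ell_1}$ so that children are earlier than their parents, the ends of an edge labelled $i$ collide under $h_i$, and the leaves receive keys of $C$. Every key of $Z(C)$ is the root of an embedding. Call an assignment \emph{clean} if it avoids $X_0$ and keys at distinct nodes are unrelated.

\paragraph*{Case 1: Clean embeddings.}
Let $N$ be the number of nodes whose children are leaves. By~\eqref{par} and induction, $N\ge\rho^{\ell_1-\Delta}\ge\log n$. The tree has $\lfloor d/2\rfloor N$ leaves, and its number $s$ of inner nodes is at most $2N$.

In a clean assignment each key has a character of its own, so the keys are linearly independent. Fix the keys at the inner nodes, and reveal $h_i$ for $i\in J$. Edges labelled in $J$ join inner nodes, and each is satisfied independently with probability $1/g$. The set $C$ is now determined. If $|C|\le\varepsilon g$, each leaf can be assigned in at most $\varepsilon g$ ways. For each clean completion, the edges labelled in $I$ are again satisfied independently with probability $1/g$. So the expected number of clean embeddings, counted on the event $|C|\le\varepsilon g$, is at most
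\[
g\left(\frac mg\right)^{s}\varepsilon^{\lfloor d/2\rfloor N}\le g\left((\mu d)^2\varepsilon^{\lfloor d/2\rfloor}\right)^N\le g\,4^{-N}\le\frac1n .
\]
By~\eqref{Csmall}, with probability $1-O(n^{-1/2})$ there is no clean embedding.

\paragraph*{Case 2: Other embeddings.}
Consider an embedding that avoids $X_0$ but is not clean. Choose two distinct nodes with related keys, at the least possible distance $p\le2\ell_1$ in the tree. Let $z_0,\dots,z_p$ be the keys on the path between them. By minimality, each of $z_1,\dots,z_{p-1}$ has a rare character found nowhere else on the path.

If $z_0\ne z_p$, the $p+1$ keys are linearly independent. The expected number of labelled paths of length $p$ with independent keys and related ends is at most
\[
m\cdot cn^{1-\eta}\cdot m^{p-1}d^pg^{-p}\le cn^{1-\eta}(\mu d^2)^p .
\]

If $z_0=z_p$, then neither node is an ancestor of the other, because children are earlier than parents. The path therefore uses two different labels at its top node. We obtain a cycle of $p$ linearly independent keys in which the edges of each label form a forest. Such a cycle is satisfied with probability $g^{-p}$, so the expected number of them is at most $(\mu d^2)^p$.

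Call these paths and cycles, together with the keys of $X_0$, \emph{defects}. Since $\ell_1\log(\mu d^2)=o(\log n)$, the expected number of defects is at most $n^{1-\eta+o(1)}$. By Markov's inequality there are at most $n^{1-3\eta/4}$ of them, except with probability $n^{-\eta/4+o(1)}$. The root of an embedding that is not clean is near the first key of a defect. On $\mathcal S$ there are thus at most $n^{1-3\eta/4}\cdot n^{\eta/2}$ such roots.
\end{proof}

\subsection{No key gets much higher}
Put $q=24c$, $t=K+cKq$, $\ell_2=\ell_1+(qK+1)\Delta$ and $\ell_3=\ell_2+t\Delta$.

\begin{lemma}\label{top}
With probability $1-n^{-\eta/4+o(1)}$, no key is $\ell_3$-high over $C$.
\end{lemma}
\begin{proof}
For each key outside $X_0$, fix one of its rare characters and call it its \emph{tag}. Assume that $\mathcal S$ and the conclusion of Lemma~\ref{bulk} hold, and that $x$ is $\ell_3$-high over $C$.

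By $(*)$, there are $t$ keys that collide with $x$ under $h_d$ and are $\ell_2$-high over $C$. At most $K$ of them are in $X_0$, and each is related to at most $cK$ of them. So we can select $q$ pairwise unrelated keys $y_1,\dots,y_q\notin X_0$ among them.

Let $R$ be the set of keys that contain the tag of some $y_j$. No key is near more than $qK$ keys of $R$, and $\ell_2\le r$. By Lemma~\ref{stable}, each $y_j$ is $(\ell_1+\Delta)$-high over $C\setminus R$. Since also $Z(C\setminus R)\subseteq Z(C)$, we get
\begin{equation}\label{event}
h_d(y_1)=\dots=h_d(y_q),\qquad|Z(C\setminus R)|\le n^{1-\eta/4},\qquad h_1(y_j)\in h_1(Z(C\setminus R))\ \text{ for all }j.
\end{equation}

Now fix any pairwise unrelated $y_1,\dots,y_q\notin X_0$, and define $R$ from them. Reveal $h_2,\dots,h_d$ and all table entries of $h_1$ except those at the $q$ tags. The first condition in~\eqref{event} holds with probability $g^{1-q}$. The set $C$ is determined because $1\in I$. No key of $C\setminus R$ contains one of the $q$ tags, so $Z(C\setminus R)$ and its image under $h_1$ are determined too. The values $h_1(y_j)$ are still independent and uniform. Summing over the tuples, the probability that~\eqref{event} ever holds is at most
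\[
m^qg^{1-q}\left(\frac{n^{1-\eta/4}}g\right)^q\le g\left(\mu d^2n^{-\eta/4}\right)^q\le n^{-2+o(1)}.\qedhere
\]
\end{proof}

\section{Completing the proofs}\label{finish}
\paragraph*{The probability bound in Theorem~\ref{main}.}
For $d\ge4\log n$ this is Lemma~\ref{larged}. Otherwise Lemmas~\ref{witness} and~\ref{top} show that, with probability $1-O(n^{-1/(9c)})$,
\[
M\le k_0+2+\frac{\ell_3}{\Delta}=\frac{\log\log n}{\Delta\log\rho}+O(1).
\]
This is the claimed bound in each of the two cases. For Always-Go-Left with $d>\sqrt{\log n}$ we are in the general case, where the bound is $O(1)$.

\paragraph*{Proof of Theorem~\ref{whp}.}
Given $\gamma$, let $\tau=\lceil9c\gamma\rceil$. By Lemma~\ref{mono}, $M$ is at most the maximum load of the $J'$-process for every nonempty $J'\subseteq[d]$. If $d<2\tau$, we apply Theorem~\ref{two} to the $\{1,2\}$-process.

Otherwise choose $\tau$ disjoint sets of $d'=\lfloor d/\tau\rfloor\ge2$ groups each. The corresponding processes are independent. Each has at least $n/(2\tau)$ bins, and each uses Always-Go-Left if the original process does. Apply the probability bound just proved, with $2\tau\mu$ in place of $\mu$. All $\tau$ processes violate it with probability $O(n^{-\gamma})$. Hence whp $M\le\frac{\log\log n}{\log d'}+O(1)$, and under Always-Go-Left whp $M\le\frac{\log\log n}{d'\log\varphi_{d'}}+O(1)$. Since $d'=\Theta(d)$, all three claims follow.\qed

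\paragraph*{The expectation in Theorem~\ref{main}.}
By Theorem~\ref{whp}, $M=O(\log\log n)$ except with probability $O(1/n)$, and $M\le\mu n$ always. So the outcomes on which the probability bound fails contribute $O(n^{-1/(9c)}\log\log n)+O(1)$ to $\E M$.\qed

\section{The heavily loaded case}\label{heavysec}
In this section $d$ is fixed, while $m$ and the tie-breaking are arbitrary. Let $a_x\in\{0,1\}^n$ be the incidence vector of the $d$ bins of $x$. Define
\[
Q_x=d\operatorname{diag}(a_x)-a_xa_x^{\mathsf T},\qquad Q_W=\sum_{x\in W}Q_x .
\]
The matrix $Q_x$ is the Laplacian of a clique on the bins of $x$, so $0\preceq Q_x\preceq d\operatorname{diag}(a_x)$. Its mean is $g^{-2}$ times the Laplacian of the complete $d$-partite graph. On the space orthogonal to the constant vectors, $\E Q_x$ therefore has its eigenvalues in $[(d-1)/g,\,d/g]$.

A \textbf{window} is a set $W$ of $w$ consecutive keys. It is \textbf{good} if $\|Q_W-\E Q_W\|\le w/(8g)$ in spectral norm.

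\subsection{Windows are good}
We use the matrix Freedman inequality~\cite[Theorem~1.2]{Tro} in the following form. Let $(B_j)$ be a martingale difference sequence of symmetric $n\times n$ matrices such that almost surely $\|B_j\|\le L$ and $\|\sum_j\E[B_j^2\mid\text{past}]\|\le V$. Then $\|\sum_jB_j\|\ge z$ has probability at most $2n\exp(-z^2/(2V+2Lz/3))$.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] For each constant $\gamma'$ there is $w_0=\Theta(n\log n)$ such that any fixed set $W$ of at most $w_0$ keys has $\|Q_W-\E Q_W\|\le w_0/(8g)$ with probability $1-O(n^{-\gamma'})$.
\item[(b)] A fixed window of $w$ keys is good with probability $1-O(n^{10}/w^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use an ordering of the characters due to P\u{a}tra\c{s}cu and Thorup~\cite{PT}. Any $s$ keys have at least $s^{1/c}$ distinct characters in some position, so some character occurs in at most $s^{1-1/c}$ of them. Put this character last, remove the keys containing it, and repeat. Let $W_\alpha$ consist of the keys of $W$ whose last character in the resulting order is $\alpha$. Then $|W_\alpha|\le w_0^{1-1/c}\le n^{1-1/(2c)}$.

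Apply Lemma~\ref{sparse} with $X=R=W_\alpha$. For a constant $K$ depending only on $c$ and $\gamma'$, with probability $1-O(n^{-\gamma'})$ all the events
\[
\mathcal E_\alpha=\{\text{no bin is chosen by more than $K$ keys of $W_\alpha$}\}
\]
occur. Reveal the table entries one character at a time, in the order above. In each group, the entry at $\alpha$ shifts all keys of $W_\alpha$ by the same uniform value. So $\mathcal E_\alpha$ is determined before $\alpha$ is revealed, and the matrices $B_\alpha=\mathbf 1_{\mathcal E_\alpha}(Q_{W_\alpha}-\E Q_{W_\alpha})$ form a martingale difference sequence.

On $\mathcal E_\alpha$ we have $0\preceq Q_{W_\alpha}\preceq dK\cdot\mathrm{Id}$. Hence $\|B_\alpha\|\le dK$ and $\E[B_\alpha^2\mid\text{past}]\preceq dK\,\E Q_{W_\alpha}$. Take $L=dK$, $V=d^2Kw_0/g$ and $z=w_0/(8g)$. The resulting bound $2n\exp(-\Omega(w_0/g))$ is $O(n^{-\gamma'})$ if $w_0/g$ is a large enough multiple of $\log n$.

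(b) Each entry of $Q_W-\E Q_W$ is a sum of bounded centred terms, one per key. A product of four such terms has mean zero if one of the four keys has a character of its own. Otherwise the four keys sum to zero. By Lemma~\ref{four}, the entry has fourth moment $O(w^2)$. If $W$ is not good, one of the $n^2$ entries exceeds $w/(8n^2)$ in absolute value, and Markov's inequality applies.
\end{proof}

\subsection{Good windows restore the balance}
At any given time, let $y(v)$ be the load of bin $v$ minus the average load. For a window size $w$ put
\[
D=\frac wg,\qquad\Lambda=288\,dD,\qquad\Phi=\sum_v\cosh(y(v)/\Lambda),\qquad\theta=\frac{D}{24\,d\Lambda}.
\]
Note that $\theta$ depends only on $d$.

\begin{lemma}\label{drop}
If $\Phi$ and $\Phi'$ are the potentials before and after a good window $W$ of size $w$, then $\Phi'-2n\le(1-\theta)(\Phi-2n)$.
\end{lemma}
\begin{proof}
The diagonal of $Q_W$ shows that each bin is chosen by between $7D/8$ and $9D/8$ keys of $W$. For a set $A$ of bins, let $s(A)=\min\{|A|,n-|A|\}$, and let $j_x$ be the number of bins of $x$ in $A$. All keys together make $nD$ choices, so considering $A$ or its complement gives $\sum_xj_x\le D|A|+Ds(A)/8$. Moreover, since $Q_W$ and $\E Q_W$ vanish on constant vectors,
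\[
(d-1)\sum_{x:\,j_x<d}j_x\ \ge\ \sum_xj_x(d-j_x)=\mathbf 1_A^{\mathsf T}Q_W\mathbf 1_A\ \ge\ \left(\frac{d-1}2-\frac18\right)Ds(A).
\]
Subtracting, we find that at most $\frac Dd\big(|A|-s(A)/4\big)$ keys of $W$ have all their bins in $A$.

Let $y$ refer to the start of the window, and put $f(v)=\sinh(y(v)/\Lambda)$. Let $y^*$ be a median of $y$, and put $f^*=\sinh(y^*/\Lambda)$. Integrating the last bound over the level sets $A=\{f>z\}$ gives
\begin{equation}\label{cake}
\sum_{x\in W}\ \min_{v\text{ a bin of }x}f(v)\le\frac Dd\sum_vf(v)-\frac D{4d}\sum_v|f(v)-f^*|.
\end{equation}

We claim that $\sum_v|f(v)-f^*|\ge n|f^*|/2$. By symmetry assume $y^*>0$. Since $\sinh$ is odd, and convex on $[0,\infty)$, every bin with $y(v)\le y^*$ satisfies $f^*-f(v)\ge(y^*-y(v))f^*/(2y^*)$. Over these bins the quantities $y^*-y(v)$ sum to at least $ny^*$, because $\sum_vy(v)=0$. This proves the claim, and consequently
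\begin{equation}\label{median}
3\sum_v|f(v)-f^*|\ge\sum_v|f(v)|\ge\Phi-n.
\end{equation}

Let bin $v$ receive $b_v\le2D$ balls during the window, and put $\xi=2D/\Lambda\le1/2$. The average load rises by $D/d$, so Taylor's formula gives
\[
\Phi'\le\Phi+\frac1\Lambda\sum_vf(v)\left(b_v-\frac Dd\right)+\xi^2\Phi .
\]
If $x$ is placed in $v$, then $y(v)\le y(u)+2D$ for each bin $u$ of $x$. Hence $f(v)\le f(u)+2\xi\cosh(y(v)/\Lambda)$ for each such $u$. It follows that $\sum_vb_vf(v)$ exceeds the left side of~\eqref{cake} by at most $4\xi D\Phi$. Using~\eqref{cake} and~\eqref{median}, we conclude that
\[
\Phi'\le\Phi-\frac D{12\,d\Lambda}(\Phi-n)+3\xi^2\Phi=\Phi-2\theta(\Phi-n)+\theta\Phi.\qedhere
\]
\end{proof}

\subsection{Proving Theorem~\ref{heavy}}
Since $m$ is unbounded, we cannot take a union bound over all windows of one size. We use longer windows further back in time.

Given $\gamma$, put $\beta=\gamma+11$, and take $w_0$ from Lemma~\ref{good}(a) with $\gamma'=2\beta+\gamma+1$. Let $w_j=2^jw_0$, and let $\Lambda_j$ and $\Phi_j$ correspond to the window size $w_j$. Put $N=\lceil\theta^{-1}\ln(18n)\rceil$.

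Let $t_0$ be the largest multiple of $w_0$ not exceeding $m$. Let $t_{j+1}$ be the largest multiple of $w_{j+1}$ not exceeding $\max\{0,t_j-Nw_j\}$. The keys numbered $t_{j+1}+1,\dots,t_j$ split into windows of size $w_j$, which we call the windows of \emph{scale} $j$. There are at most $N+1$ of them, and at least $N$ unless $t_{j+1}=0$.

We claim that if all windows of scale at least $j$ are good, then $\Phi_j\le3n$ at time $t_j$. If $t_{j+1}=0$, then $\Phi_j$ starts at $n$ and Lemma~\ref{drop} keeps it at most $2n$. Otherwise, by downward induction on $j$, at time $t_{j+1}$ we have $\Phi_j\le2\Phi_{j+1}^2\le18n^2$. Then $N$ applications of Lemma~\ref{drop} bring it down to $3n$. This proves the claim. Its conclusion implies $\max_vy(v)\le\Lambda_j\ln(6n)$ at time $t_j$.

Count the last $m-t_0$ keys as one more window of scale $0$, and call it good if it satisfies the bound of Lemma~\ref{good}(a). In that case these keys add at most $2w_0/g$ to any load. So if all windows are good,
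\[
M-m/n\le\Lambda_0\ln(6n)+2w_0/g=O(\log^2n).
\]
If instead $j$ is the largest scale with a window that is not good, then
\[
M-m/n\le\Lambda_{j+1}\ln(6n)+m-t_{j+1}=O(w_j\log n).
\]

A union of good windows is good. By Lemma~\ref{good}, a window of scale $j$ thus fails with probability $O(\min\{2^jn^{-\gamma'},n^{10}/w_j^2\})$. The probability that some window fails, and the contribution of this event to $\E M-m/n$, are therefore both at most
\[
O(\log^2n)\left(\sum_{w_j\le n^\beta}w_j^2n^{-\gamma'}+\sum_{w_j>n^\beta}\frac{n^{10}}{w_j}\right)=O(n^{-\gamma}).
\]
This proves Theorem~\ref{heavy}.\qed

\section{The role of tie-breaking}\label{lowersec}
We now prove Theorem~\ref{lower} by breaking ties, phase by phase, in the direction of one target bin. Bogdan et al.~\cite{BSSS} use a similar strategy for allocation by local search. The additional point here is that simple tabulation lets an online rule predict the future.

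\begin{proof}[Proof of Theorem~\ref{lower}]
Insert the keys $(\alpha,0)$ for $0\le\alpha<\lceil m/2\rceil$, followed by the keys $(\alpha,1)$ for $0\le\alpha<\lfloor m/2\rfloor$, padded with zeros if $c>2$. The keys of the second part have independent uniform hash values. However,
\[
h_i(\alpha,1)=h_i(\alpha,0)\oplus h_i(0,0)\oplus h_i(0,1),
\]
so the rule knows all these values as soon as the second part begins.

Let $k$ be the claimed lower bound, which we may assume positive, and let $w=\lceil16g\ln d\rceil$. For small $a$, the second part contains $k$ consecutive \emph{phases} of $w$ keys each. Define the \emph{lag} of a bin $v$ by $\lambda_0(v)=0$ and
\[
\lambda_j(v)=\max\{0,\ \lambda_{j-1}(v)+1-u_j(v)\}.
\]
Here $u_j(v)$ counts the keys of phase $j$ that choose $v$ and whose other bins all have $\lambda_{j-1}=0$.

\paragraph*{Most bins have no lag.}
For a given group, let $\Psi_j$ be the sum of $2^{\lambda_j(v)}$ over its bins with $\lambda_j(v)>0$. Suppose that $\Psi_{j-1}\le g/d$ in every group. Then at most a fraction $1/(2d)$ of each group has positive lag, so each key of phase $j$ counts towards $u_j(v)$ with probability at least $1/(2g)$. Hence $\E\,2^{-u_j(v)}\le(1-\frac1{4g})^w\le d^{-4}$, and $\E\Psi_j\le4gd^{-4}\le g/(2d)$.

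Changing one key of the phase changes $\Psi_j$ by at most $2^{k+1}\le2n^a$. By the bounded differences inequality~\cite{McD}, $\Psi_j\le g/d$ except with probability $\exp(-n^{\Omega(1)})$. By induction and a union bound, with probability $1-o(1)$ at least half of all bins have $\lambda_k=0$.

\paragraph*{Most bins cause no conflicts.}
For a bin $v$, put $S_k=\{v\}$. Let $S_{j-1}$ consist of $S_j$ and all bins of those keys of phase $j$ that choose a bin in $S_j$. The keys of phase $j$ are independent of $S_j$, so $\E|S_0|\le(1+dw/g)^k\le d^{5k}\le n^{5a}$. Thus $|S_0|\le n^{1/4}$ with probability $1-o(1)$.

Call $v$ \emph{free} if, for every $j$, no key of phase $j$ chooses two bins of $S_j$. The probability that $v$ is not free is at most $o(1)+kw(n^{1/4}/g)^2=o(1)$. By Markov's inequality and the previous step, with probability $1-o(1)$ some free bin $v$ has $\lambda_k(v)=0$.

\paragraph*{The rule.}
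When the second part begins, the rule finds such a bin $v$. In phase $j$ it resolves each tie in favour of the key's bin in $S_j$, if that bin is among the least loaded. We claim that after phase $j$ every $v'\in S_j$ has load at least $j-\lambda_j(v')$.

This is trivial for $j=0$. By induction, $v'$ starts phase $j$ with load at least $j-1-\lambda_{j-1}(v')$. A key counted by $u_j(v')$ has all its other bins in $S_{j-1}$, and they have load at least $j-1$. So this key goes to $v'$ unless $v'$ already has load at least $j$. The claim follows, and $v$ ends with load at least $k$.
\end{proof}

\section{Open problems}\label{open}
\textbf{Oblivious rules when $m\gg n$:} Is $\E M\le m/n+\frac{\log\log n}{\log d}+O(1)$ for every $m$ when ties are broken at random? We have not proved this, nor any bound on the excess better than Theorem~\ref{heavy} that holds for all $m$. By Theorem~\ref{lower}, a proof for all constant $d$ must use the tie-breaking rule. Our method in Section~\ref{leave} does not reach this range, because leaving out a group raises the average load by about $m/(dn)$.

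\textbf{Arbitrary rules when $m\gg n$:} For large constant $d$, the worst-case excess lies between $\Omega(\log n)$ and $O(\log^2n)$. One logarithmic factor in the upper bound comes from the window length in Lemma~\ref{good}. Do $O(n)$ keys already give enough expansion to remove it?

\begin{thebibliography}{99}
\bibitem{AKT} A.~Aamand, M.~B.~T. Knudsen and M.~Thorup. Power of $d$ choices with simple tabulation. ICALP 2018. arXiv:1804.09684.
\bibitem{Azar} Y.~Azar, A.~Z. Broder, A.~R. Karlin and E.~Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{Ber} P.~Berenbrink, A.~Czumaj, A.~Steger and B.~V\"ocking. Balanced allocations: the heavily loaded case. \emph{SIAM J. Comput.} 35, 2006.
\bibitem{BSSS} P.~Bogdan, T.~Sauerwald, A.~Stauffer and H.~Sun. Balls into bins via local search. SODA 2013. arXiv:1207.2125.
\bibitem{Chen} X.~Chen. Derandomized balanced allocation. SODA 2019. arXiv:1702.03375.
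\bibitem{Dahl2} S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg and M.~Thorup. Hashing for statistics over $k$-partitions. FOCS 2015.
\bibitem{Dahl1} S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg and M.~Thorup. The power of two choices with simple tabulation. SODA 2016. arXiv:1407.6846.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{PT} M.~P\u{a}tra\c{s}cu and M.~Thorup. The power of simple tabulation hashing. \emph{J. ACM} 59, 2012.
\bibitem{PTW} Y.~Peres, K.~Talwar and U.~Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47, 2015.
\bibitem{Tho} M.~Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013.
\bibitem{TZ} M.~Thorup and Y.~Zhang. Tabulation-based 5-independent hashing with applications to linear probing and second moment estimation. \emph{SIAM J. Comput.} 41, 2012.
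\bibitem{Tro} J.~A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011. arXiv:1101.3039.
\bibitem{Voc} B.~V\"ocking. How asymmetry helps load balancing. \emph{J. ACM} 50, 2003.
\bibitem{Woe} P.~Woelfel. Asymmetric balanced allocation with simple hash functions. SODA 2006.
\bibitem{Zob} A.~L. Zobrist. A new hashing method with application for game playing. Technical Report 88, University of Wisconsin, 1970.
\end{thebibliography}
\end{document}
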